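\documentclass[11pt,letterpaper]{article}
\usepackage[margin=1in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{lmodern,microtype}
\usepackage{amsmath,amssymb,amsthm,booktabs,tabularx,enumitem}
\setlist{topsep=4pt,itemsep=2pt,parsep=0pt}
\usepackage{tikz}
\usetikzlibrary{shapes.geometric}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\eps}{\varepsilon}

\title{A Short Proof of PPAD-Hardness for\\
Three-Valued Hylland--Zeckhauser Markets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The Hylland--Zeckhauser (HZ) mechanism assigns indivisible goods by
running a market for lottery shares. Panageas, Shein, Taherijam, and
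Vazirani~\cite{pstv} recently proved that, for every fixed rational
$a\in(0,1)$, computing a normalized additive
$\eps_*(a)/N$-equilibrium of an $N$-buyer market with utilities in
$\{0,a,1\}$ is PPAD-complete. We give a simpler proof of their theorem.

Each variable is represented by a chain of goods whose supplies
decrease geometrically. The top of a chain is so scarce that a buyer
who values it must settle for her second choice, and only her leftover
money reaches the top. This gives a one-way wire that switches off by
itself. The reference goods, the cancellation of first-order terms,
and the separate robustness analysis of the original proof are then
unnecessary. What remains is four exchange inequalities and two short
inductions. The same argument recovers constant-error hardness under
the PCP-for-PPAD conjecture.
\end{abstract}

\section{Introduction}

Hylland and Zeckhauser~\cite{hz} proposed to match $N$ buyers with $N$
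goods by selling probabilities. Every buyer has one unit of token
money and purchases a best affordable lottery over the goods. At
equilibrium prices the lotteries form a doubly stochastic matrix, so
they can be realized together by a random perfect matching.

The difficulty of finding these prices depends on how many distinct
utility values a buyer may have. Two values admit a strongly
polynomial algorithm, due to Vazirani and Yannakakis~\cite{vy}. Four
values make approximation PPAD-hard, as shown by Chen, Chen, Peng, and
Yannakakis~\cite{ccpy}. Panageas, Shein, Taherijam, and
Vazirani~\cite{pstv} closed the gap by proving hardness for any
prescribed set $\{0,a,1\}$. Their reduction, the only one we know for
three values, confines prices to narrow windows and balances several
first-order effects against one another. We show that lengthening one
part of their gadget makes both tasks unnecessary.

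\subsection{Our results}

\paragraph{Three utility values.}
We reprove the main theorem of~\cite{pstv}, with the same notion of
approximation (Definition~\ref{def:approx}). In particular, buyers may
spend money on goods that they value at zero.

\begin{theorem}[\cite{pstv}]\label{thm:main}
Fix a rational $a\in(0,1)$. There is a rational $\eps_*(a)>0$ for
which the following problem is PPAD-complete: given an $N$-buyer HZ
market with all utilities in $\{0,a,1\}$, find a normalized additive
$\eps_*(a)/N$-equilibrium.
\end{theorem}

As in~\cite{pstv}, the hard markets are sparse: the number of positive
utilities in a row or column is bounded in terms of $a$. The proof
relies on two outside results, the hardness of
Pure-Circuit~\cite{purecircuit} and the PPAD membership theorem
of~\cite{vy}.

\paragraph{Constant error.}
Our analysis bounds the number of violated gates at every small
accuracy, so the second hardness theorem of~\cite{pstv} follows in a
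few lines.

\begin{theorem}[\cite{pstv}]\label{thm:pcp}
Fix a rational $a\in(0,1)$ and assume the PCP-for-PPAD conjecture.
There is a rational $\eps_0(a)>0$ for which finding a normalized
additive $\eps_0(a)$-equilibrium is PPAD-hard on HZ markets with all
utilities in $\{0,a,1\}$.
\end{theorem}

Table~\ref{tab:compare} compares the two proofs.

\begin{table}[htbp]
\centering
\caption{The original reduction and the present one.}
\label{tab:compare}
\smallskip
\renewcommand{\arraystretch}{1.2}
\begin{tabularx}{\textwidth}{@{}l>{\raggedright\arraybackslash}X>{\raggedright\arraybackslash}X@{}}
\toprule
 & \cite{pstv} & This paper\\
\midrule
Goods at a vertex & three targets and two references
  & one chain, of length depending on $a$\\
Kinds of buyers & two kinds of links, two kinds of anchors, floors, wires
  & links, wires\\
Range of a price & confined to a narrow window & no window needed\\
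Effect of a wire on its source & expanded to first order and cancelled
  & negligible by scarcity\\
Approximate equilibria & a second analysis, after the exact one
  & treated directly\\
\bottomrule
\end{tabularx}
\end{table}

\subsection{Technical overview}

This subsection is informal and ignores the equilibrium error. We
reduce from a threshold problem on a directed graph. A vertex $v$
becomes a chain of groups of goods $G_{v,0},\dots,G_{v,k}$, where
$G_{v,i}$ has supply $a^i$ for $i\ge1$. The value of $v$ is
proportional to the \emph{discount} $(1-q_v)_+$, where $q_v$ is the
price of $G_{v,0}$.

\paragraph{Wires pass on their change.}
For an edge $u\to v$, a mass $m$ of buyers values $G_{u,0}$ at $a$ and
$G_{v,k}$ at one. If $q_u\le1$, each of them can secure utility $a$.
There is hardly any $G_{v,k}$ to be had, so together they must be
holding almost exactly $m$ units of $G_{u,0}$. Their change, about
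$m(1-q_u)$, is spent on $G_{v,k}$. If $q_u>1$, they have almost no
change. Thus the wire delivers the discount at $u$ to the top of the
chain at $v$. Its purchases at $u$ hardly depend on anything at $v$,
and we offset them by adding $m$ to the supply of $G_{u,0}$.

\paragraph{Chains turn money into a price.}
Consecutive groups of a chain are linked by a unit mass of buyers who
value the lower group at $a$ and the upper group at one. When all
links are indifferent, $G_{v,i}$ has price $q_v/a^i$ and revenue
$q_v$. Suppose $q_v\le1$ and the outgoing wires leave $\lambda$ units
of $G_{v,0}$ for the first link. The chain then earns $(k+\lambda)q_v$
from the links, whose budgets total $k$, and from the incoming wires.
Hence
\[
 (k+\lambda)(1-q_v)\ \text{ is close to }\
 \lambda-m\sum_{u\to v}(1-q_u)_+ .
\]
With $m=6k$, this is an inverter that amplifies its input. We never
need to prove that the links are indifferent. One induction carries an
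upper bound on prices from the bottom of the chain to the top, and
another carries a lower bound.

\subsection{Related work}

Our construction is a modification of the one in~\cite{pstv}. The link
and wire buyers are theirs; they use a chain with $k=2$, supported by
reference goods. We also follow them in equalizing prices within
groups, in bounding the money spent on worthless goods by means of a
utility gap, and in counting the gadgets that this money can spoil. We
prove every such step here. Groups of identical goods, buyers who mix
a cheap good with an expensive one, and the utility-gap argument
already occur in~\cite{ccpy}. The new ingredients are the long chain,
the scarcity argument for wires, and the one-sided inductions.

Our wire behaves like the inverter buyer that Deligkas, Fearnley,
Hollender, and Melissourgos~\cite{fisher} use in Fisher markets, who
buys a fixed amount of an input good and spends the remainder
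elsewhere. They obtain the fixed amount from a concave utility
function, while we obtain it from the unit-bundle constraint. Our
source problem is a variant of the threshold games of Papadimitriou
and Peng~\cite{pp}, and the simulation of a PURIFY gate by two
different thresholds comes from~\cite{purecircuit}.

For unrestricted utilities, Braverman, Liu, Xue, and Zhou~\cite{blxz}
proved constant-error hardness under the PCP-for-PPAD conjecture
of~\cite{bpr}, also by counting spoiled gadgets. A proof of that
conjecture has been announced by OpenAI~\cite{openai}; we keep it as a
hypothesis. Liu, Tao, and Yan~\cite{lty} show that exact equilibria
are FIXP-complete and give a polynomial-time algorithm with additive
error below $0.076$.

\paragraph{Organization and notation.}
Section~\ref{sec:prelim} sets up the source problem and the demand
inequalities. Section~\ref{sec:construction} defines the market.
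Sections~\ref{sec:hardness} and~\ref{sec:pcp} prove
Theorems~\ref{thm:main} and~\ref{thm:pcp}. The rational $a\in(0,1)$ is
fixed throughout, and a \emph{constant} is a number that depends only
on $a$. This applies to the constants hidden by $O(\cdot)$. We write
$t_+=\max\{t,0\}$.

\section{Preliminaries}\label{sec:prelim}

\subsection{The source problem}

A Pure-Circuit instance is a set of nodes together with gates, each on
three distinct nodes, such that every node is an output of exactly one
gate. The task is to give every node a value
$\xi_u\in\{0,1,\bot\}$ so that all gates are satisfied. There are two
types of gates.
\begin{itemize}
\item NAND has inputs $u,v$ and output $w$. If $\xi_u=\xi_v=1$, then
$\xi_w=0$. If $\xi_u=0$ or $\xi_v=0$, then $\xi_w=1$.
\item PURIFY has input $u$ and outputs $v,w$. At least one of
$\xi_v,\xi_w$ lies in $\{0,1\}$. If $\xi_u\in\{0,1\}$, then
$\xi_v=\xi_w=\xi_u$.
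\end{itemize}

\begin{theorem}[{\cite{purecircuit}; stated in this form in
\cite[Theorem~2.1]{pcpmarkets}}]\label{thm:pure}
Pure-Circuit is PPAD-complete, even if every node is an input of
exactly one gate.
\end{theorem}

We first replace the two gate types by a single rule. Sums over
$u\to v$ count parallel edges with multiplicity.

\begin{definition}[Gap threshold rule]\label{def:rule}
Let $H=(V,E)$ be a directed multigraph. A vector
$z\in\mathbb R_{\ge0}^V$ \emph{satisfies} a vertex $v$ if
\[
 \sum_{u\to v}z_u\le1\ \Longrightarrow\ z_v\ge2,
 \qquad\qquad
 \sum_{u\to v}z_u\ge2\ \Longrightarrow\ z_v=0.
\]
\end{definition}

\begin{lemma}\label{lem:source}
Given an instance as in Theorem~\ref{thm:pure} with $g$ gates, we can
construct in polynomial time a multigraph with at most $4g$ vertices,
indegree at most two, and outdegree at most three, with the following
property. Any vector $z$ that violates $t$ vertices yields, in
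polynomial time, an assignment that violates at most $t$ gates.
\end{lemma}
\begin{proof}
Make every node a vertex. For a NAND gate, add the edges $u\to w$ and
$v\to w$. For a PURIFY gate, add two vertices $v',w'$, the paths
$u\to v'\to v$ and $u\to w'\to w$, and a second copy of the edge
$u\to w'$. The size and degree bounds are immediate. Set $\xi_u=1$ if
$z_u=0$, set $\xi_u=0$ if $z_u\ge2$, and set $\xi_u=\bot$ otherwise.

Each vertex is an output or an added vertex of exactly one gate, so it
suffices to check a gate all of whose outputs and added vertices are
satisfied. For NAND, the gate condition is the rule at $w$. For
PURIFY, applying the rule twice along each path gives
\[
 z_u\le1\Rightarrow z_v=0,\qquad z_u\ge2\Rightarrow z_v\ge2,\qquad
 z_u=0\Rightarrow z_w=0,\qquad z_u\ge1\Rightarrow z_w\ge2.
\]
Thus a Boolean input is copied to both outputs. Since $z_u\le1$ or
$z_u\ge1$, one output is always Boolean.
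\end{proof}

\subsection{Approximate HZ equilibria}

A market has $N$ buyers, $N$ goods, and utilities $u_{ij}\in[0,1]$. A
\emph{bundle} is a probability vector over the goods. For nonnegative
prices $\pi$ with minimum zero, let $V_i(\pi)$ be the largest utility
that buyer $i$ can obtain from a bundle of cost at most one.

\begin{definition}[\cite{ccpy}]\label{def:approx}
A \emph{normalized additive $\eps$-equilibrium} is a price vector
$\pi\ge0$ with $\min_j\pi_j=0$ and a doubly stochastic matrix $X$ such
that every buyer $i$ has
\[
 \sum_j\pi_jX_{ij}\le1+\eps
 \qquad\text{and}\qquad
 \sum_ju_{ij}X_{ij}\ge V_i(\pi)-\eps.
\]
We call it an $\eps$-equilibrium for short.
\end{definition}

\begin{theorem}[{\cite[Section~7]{vy}}]\label{thm:membership}
Given a market with rational utilities in $[0,1]$ and a rational
$\eps>0$, finding an $\eps$-equilibrium is in PPAD.
\end{theorem}

(The solutions in~\cite{vy} satisfy an additional condition on
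expenditure, which we do not use.)

\subsection{Groups, populations, and demand}

Our markets consist of \emph{groups} of identical goods and
\emph{populations} of identical buyers. For an integer scale $D$, a
group of \emph{supply} $S$ contains $DS$ goods, and a population of
\emph{mass} $\mu$ contains $D\mu$ buyers. Total quantities and
payments are likewise divided by $D$. For example, the \emph{revenue}
of a group with a common price is its supply times that price.

Take any $\eps$-equilibrium and lower the price of each good to the
least price in its group. No bundle becomes more expensive. The values
$V_i$ do not change, because a buyer could already take any amount up
to one of a cheapest good in each group. Next, give each buyer the
average bundle of her population. The conditions of
Definition~\ref{def:approx} are linear in $X$, so they still hold. We
may therefore assume that \emph{each group has one price and each
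population has one bundle}. These steps preserve the least price in
every group.

Every population will value one \emph{lower} group at $a$, one
\emph{upper} group at one, and everything else at zero. Money paid for
a good by a buyer who values it at zero is called \emph{waste}.

\begin{lemma}[Exchange inequalities]\label{lem:demand}
Consider a buyer in an $\eps$-equilibrium with $\eps<(1-a)^2/2$. Let
$q,p$ be the prices of her lower and upper groups, and let $x,y$ be
the quantities she holds of them. Suppose $y\le a$, and put
$\Delta=2p\eps/(1-a)^2$. Then $p>1$, and
\begin{enumerate}[label=\textup{(\roman*)}]
\item\label{d:spend} $1-\Delta\le qx+py\le1+\eps$, and her waste is at
most $2\Delta$;
\item\label{d:up} $x\,(q-ap)\le\Delta$;
\item\label{d:down} $\min\{y,\,1-x-y\}\,(ap-q)\le\Delta$;
\item\label{d:low} $x\ge\min\{1,1/q\}-(y+2\eps)/a$, where $1/0=\infty$.
\end{enumerate}
\end{lemma}
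\begin{proof}
Call a pair $x',y'\ge0$ \emph{available} if $x'+y'\le1$ and
$qx'+py'\le1+\eps$. Dividing such a pair by $1+\eps$ and filling up
with a good of price zero gives an affordable bundle and loses at most
$\eps$ in utility. So the \emph{gain} $(ax'+y')-(ax+y)$ of an
available pair is at most $2\eps$.

Since $y\le a$, we have $ax+y\le a+(1-a)y\le1-(1-a)^2$. The pair
$(0,1)$ thus has gain at least $(1-a)^2>2\eps$ and is not available.
Hence $p>1+\eps$, and $\Delta\ge2p\eps\ge\eps$. Each of the four
claims now comes from one available pair.

(i) The upper bound is the budget condition. If $\sigma=1-qx-py$ is
positive, put $t=\sigma/p<1$. The pair $((1-t)x,\,(1-t)y+t)$ is
available and gains at least $t(1-a)^2$, so $\sigma\le\Delta$. The
waste is at most $\sigma+\eps\le2\Delta$.

(ii) The pair $(0,\,y+qx/p)$ costs $qx+py$, and it is available
because $p>1+\eps$. It gains $x(q-ap)/p$.

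(iii) We may assume $q<ap$. With $t=\min\{y,1-x-y\}$, the pair
$(x+t,\,y-tq/p)$ is available and gains $t(ap-q)/p$.

(iv) The pair $(\min\{1,1/q\},\,0)$ is available.
\end{proof}

\section{The market construction}\label{sec:construction}

Let $H=(V,E)$ be a multigraph with $n\ge1$ vertices, indegrees at most
two, and outdegrees $o_v\le3$. Put $\lambda=(1-a)/2$, let $k\ge2$ be
the least integer with $a^{k-1}\le\lambda/100$, and set
\[
 \delta=a^{k-1},\qquad m=6k,\qquad \beta=\frac{\lambda}{10k}.
\]
For $a=1/2$, these values are $\lambda=1/4$, $k=10$, $m=60$, and
$\beta=1/400$.

\subsection{Chains and wires}

The market $\mathcal M(H)$ has the following parts, shown in
Figure~\ref{fig:chain}.
\begin{itemize}
\item \emph{Goods.} Each vertex $v$ has a group $G_{v,0}$ of supply
$o_vm+\lambda$ and, for $1\le i\le k$, a group $G_{v,i}$ of supply
$a^i$.
\item \emph{Links.} For each $v$ and $1\le i\le k$, link $i$ of $v$ is
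a population of mass one with lower group $G_{v,i-1}$ and upper group
$G_{v,i}$.
\item \emph{Wires.} For each edge $u\to v$, there is a population of
mass $m$ with lower group $G_{u,0}$ and upper group $G_{v,k}$.
\end{itemize}

\begin{figure}[htbp]
\centering
\begin{tikzpicture}[>=stealth,
 grp/.style={ellipse,draw,minimum width=1.5cm,minimum height=.8cm}]
\node[grp] (g0) at (0,0) {$G_{v,0}$};
\node[grp] (g1) at (3.2,0) {$G_{v,1}$};
\node (dots) at (5.9,0) {$\cdots$};
\node[grp] (gk) at (8.6,0) {$G_{v,k}$};
\node[grp,dashed] (tk) at (0,1.7) {$G_{t,k}$};
\node[grp,dashed] (u0) at (8.6,1.7) {$G_{u,0}$};
\draw[->] (g0)--node[above]{$1$}(g1);
\draw[->] (g1)--node[above]{$1$}(dots);
\draw[->] (dots)--node[above]{$1$}(gk);
\draw[->,thick] (g0)--node[left]{$m$}(tk);
\draw[->,thick] (u0)--node[right]{$m$}(gk);
\node at (0,-.8) {$o_vm+\lambda$};
\node at (3.2,-.8) {$a$};
\node at (8.6,-.8) {$a^k$};
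\end{tikzpicture}
\caption{The chain at $v$, with the wires for edges $u\to v$ and
$v\to t$. An arrow is a population, labeled by its mass, and points
from the group it values at $a$ to the group it values at one.
Supplies are written below the groups.}
\label{fig:chain}
\end{figure}

The total mass is $\sum_v(o_vm+k)$. This exceeds the total supply,
because $\lambda+a<1$ and $a^i<1$. One further group, worthless to all
buyers, makes up the difference. If $d$ is the denominator of $a$, the
scale $D=2d^k$ turns all masses and supplies into integers. The result
is a market with utilities in $\{0,a,1\}$ and with $N$ buyers and $N$
goods, where $n\le N=O(n)$.

Every upper group has supply at most $a$, and every population has
mass at least one. Hence the hypothesis $y\le a$ of
Lemma~\ref{lem:demand} holds for all populations.

\subsection{Decoding}

Let $q_v$ be the least price of a good in $G_{v,0}$. We decode a price
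vector as
\begin{equation}\label{eq:decode}
 z_v=\frac{(1-q_v)_+}{\beta}.
\end{equation}

\section{Hardness at inverse-linear accuracy}\label{sec:hardness}

\begin{theorem}[Soundness]\label{thm:sound}
There is a rational constant $B\ge1$ such that, for every $H$ as above
and every $\eps\le1/B$, each $\eps$-equilibrium of $\mathcal M(H)$
decodes to a vector that violates at most $Bn\eps$ vertices.
\end{theorem}

We first show that there is little waste in total, and then that a
vertex is satisfied whenever there is little waste near it. Fix an
$\eps$-equilibrium with $\eps<(1-a)^2/2$, with one price per group and
one bundle per population.

\subsection{Bounding the waste}

Let $W_v$ be the total waste paid for the groups
$G_{v,0},\dots,G_{v,k}$.

\begin{lemma}\label{lem:waste}
$\sum_vW_v=O(n\eps)$.
\end{lemma}
\begin{proof}
By Lemma~\ref{lem:demand}\ref{d:spend}, a population of mass $\mu$
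with upper price $p$ wastes $O(\mu p\eps)$. Each upper group has
supply at least $a^k$ and is the upper group of a total mass of at
most $2m+1$. The sum of $\mu p$ over all populations is therefore at
most $(2m+1)a^{-k}$ times the total revenue. The total revenue is at
most $1+\eps$ times the total mass, which is $O(n)$.
\end{proof}

Let $0<\zeta<(1-a)^2/2$ be a parameter. Call $v$ \emph{clean} if
$W_u\le\zeta$ for $u=v$ and for every in-neighbor $u$ of $v$.

\begin{proposition}[Local decoding]\label{prop:local}
If $\zeta$ is a sufficiently small constant and $\eps\le\zeta$, then
$z$ satisfies every clean vertex.
\end{proposition}

The next three subsections prove this proposition. In them we fix a
clean vertex $v$ and assume $\eps\le\zeta$. We write $A\lesssim A'$ if
$A\le A'+O(\zeta)$, with a hidden constant independent of $\zeta$, and
$A\approx A'$ if $|A-A'|=O(\zeta)$. The number of such estimates in
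the proof is bounded in terms of $k$, so a single small constant
$\zeta$ will serve for all of them.

Let $P_i$ be the price of $G_{v,i}$, so that $P_0=q_v$. This group has
supply at least $a^k$, is valued by a mass of at most $3m+2$, and
receives at most $\zeta$ in waste. Hence $P_i=O(1)$. Consequently,
Lemma~\ref{lem:demand} applies with $\Delta=O(\zeta)$ to the links of
$v$ and to the wires entering $v$.

\subsection{The wires}

Put $Z=\sum_{u\to v}z_u$, and let $I$ be the total amount that the
wires entering $v$ spend on $G_{v,k}$.

\begin{lemma}\label{lem:wire}
If $q_v\le1$, each wire leaving $v$ takes a total quantity
$\gtrsim m-\delta$ of $G_{v,0}$. Moreover, for any value of $q_v$,
\[
 0.6\lambda Z\ \lesssim\ I\ \lesssim\ 0.6\lambda Z+4\delta.
\]
\end{lemma}
\begin{proof}
Consider any wire, and define $q,p,x,y$ as in Lemma~\ref{lem:demand}.
Its upper group has supply $a^k$, so $my\le a^k$.
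Lemma~\ref{lem:demand}\ref{d:low} gives
\begin{equation}\label{eq:wire}
 mx\gtrsim m\min\{1,1/q\}-\delta,
\end{equation}
which proves the first claim.

Now let the wire belong to an edge $u\to v$, so that $q=q_u$. The
group $G_{u,0}$ has supply greater than $o_um\ge12$ and revenue at
most $(o_um+1)(1+\eps)+\zeta\le2o_um$. Thus $q\le2$.
Multiplying~\eqref{eq:wire} by $q$, and using
$qx\le\min\{q,1+\eps\}$, we obtain
\[
 m\min\{1,q\}-2\delta\ \lesssim\ mqx\ \lesssim\ m\min\{1,q\}.
\]
By Lemma~\ref{lem:demand}\ref{d:spend}, the wire spends
$mpy\approx m-mqx$ on $G_{v,k}$. Up to $O(\zeta)$, this lies between
$m(1-q)_+$ and $m(1-q)_++2\delta$. Finally,
$m(1-q)_+=m\beta z_u=0.6\lambda z_u$, and at most two wires enter $v$.
\end{proof}

\subsection{The chain}

For $1\le i\le k$, let $x_i,y_i$ be the quantities of $G_{v,i-1}$ and
$G_{v,i}$ held by link $i$, and let $f_i=P_{i-1}x_i$ be its spending
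on its lower group. Put $f_{k+1}=I$, and put $r_i=a^iP_i$ for
$0\le i\le k$.

For $i\ge1$, the number $r_i$ is the revenue of $G_{v,i}$. It consists
of $P_iy_i$, $f_{i+1}$, and waste. Since $P_iy_i\approx1-f_i$ by
Lemma~\ref{lem:demand}\ref{d:spend},
\begin{equation}\label{eq:clear}
 f_{i+1}\approx f_i+r_i-1\qquad(1\le i\le k).
\end{equation}
Also $r_i-r_{i-1}=a^{i-1}(aP_i-P_{i-1})$, so parts~\ref{d:up}
and~\ref{d:down} of Lemma~\ref{lem:demand} read
\begin{align}
 x_i\,(r_{i-1}-r_i)&\lesssim0,\label{eq:up}\\
 \min\{y_i,\,1-x_i-y_i\}\,(r_i-r_{i-1})&\lesssim0.\label{eq:down}
\end{align}

\begin{lemma}[A low price]\label{lem:low}
If $q_v\le1$, then $I\lesssim1.03\lambda$.
\end{lemma}
\begin{proof}
We prove by induction on $i=0,\dots,k$ that
\[
 r_i\lesssim1\qquad\text{and}\qquad f_{i+1}\lesssim1.03\lambda.
\]
The case $i=k$ gives the lemma. For $i=0$, we have $r_0=q_v\le1$. By
Lemma~\ref{lem:wire}, the $o_v\le3$ outgoing wires leave a quantity
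$\lesssim\lambda+3\delta\le1.03\lambda$ of $G_{v,0}$ for the other
buyers. Hence $f_1\le x_1\lesssim1.03\lambda$.

Let $1\le i\le k$ and assume the claim for $i-1$. Then
$x_i\lesssim1.03\lambda$. We have just shown this for $i=1$. For
$i\ge2$, the price $P_{i-1}$ is an upper price and so exceeds one,
which gives $x_i\le f_i$. Using $y_i\le a=1-2\lambda$ and
$\lambda<1/2$, we get
\[
 1-x_i-y_i\gtrsim0.97\lambda,\qquad
 P_iy_i\approx1-f_i\gtrsim0.4.
\]
As $P_i=O(1)$, the minimum in~\eqref{eq:down} is at least a positive
constant once $\zeta$ is small. Therefore
$r_i\lesssim r_{i-1}\lesssim1$, and~\eqref{eq:clear} gives
$f_{i+1}\lesssim f_i\lesssim1.03\lambda$.
\end{proof}

\begin{lemma}[A high price]\label{lem:high}
If $q_v\ge1-2\beta$, then $I\gtrsim0.7\lambda$.
\end{lemma}
\begin{proof}
We prove by induction on $i=0,\dots,k$ that
\[
 r_i\gtrsim1-2\beta\qquad\text{and}\qquad
 f_{i+1}\gtrsim\lambda-2\beta(i+1).
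\]
The case $i=k$ gives the lemma, because $2\beta(k+1)\le0.3\lambda$ for
$k\ge2$. For $i=0$, we have $r_0=q_v\ge1-2\beta$. The group $G_{v,0}$
has revenue $q_v(o_vm+\lambda)$. The outgoing wires hold at most
$o_vm$ units of it, and the waste is at most $\zeta$. Link $1$ pays
the rest, so $f_1\gtrsim q_v\lambda\ge\lambda-2\beta$.

Let $1\le i\le k$ and assume the claim for $i-1$. Then
$P_{i-1}x_i=f_i\gtrsim\lambda-2\beta k=0.8\lambda$. As
$P_{i-1}=O(1)$, the quantity $x_i$ is at least a positive constant
once $\zeta$ is small. Now~\eqref{eq:up} gives
$r_i\gtrsim r_{i-1}\gtrsim1-2\beta$, and~\eqref{eq:clear} gives
$f_{i+1}\gtrsim f_i-2\beta\gtrsim\lambda-2\beta(i+1)$.
\end{proof}

\subsection{Decoding a clean vertex}

\begin{proof}[Proof of Proposition~\ref{prop:local}]
If $Z\ge2$, Lemma~\ref{lem:wire} gives $I\gtrsim1.2\lambda$. For small
$\zeta$ this is incompatible with $I\lesssim1.03\lambda$. By
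Lemma~\ref{lem:low}, $q_v>1$, so $z_v=0$.

If $Z\le1$, Lemma~\ref{lem:wire} gives
$I\lesssim0.6\lambda+4\delta\le0.64\lambda$. For small $\zeta$ this is
incompatible with $I\gtrsim0.7\lambda$. By Lemma~\ref{lem:high},
$q_v<1-2\beta$, so $z_v>2$.
\end{proof}

\subsection{Completing the proof}

\begin{proof}[Proof of Theorem~\ref{thm:sound}]
Fix a constant $\zeta$ as in Proposition~\ref{prop:local}, and let
$\eps\le\zeta$. At most $\sum_uW_u/\zeta$ vertices have $W_u>\zeta$.
Each of them prevents at most four vertices from being clean, namely
itself and its out-neighbors. By Proposition~\ref{prop:local} and
Lemma~\ref{lem:waste}, the number of violated vertices is
$O(n\eps/\zeta)$. Choose a rational constant $B\ge1/\zeta$ for which
this number is at most $Bn\eps$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Put $\eps_*(a)=1/(2B)$. Theorem~\ref{thm:membership} places the
problem in PPAD. For hardness, take a nonempty instance as in
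Theorem~\ref{thm:pure}, form the multigraph $H$ of
Lemma~\ref{lem:source}, and build $\mathcal M(H)$. This takes
polynomial time, since $N=O(n)$. By Theorem~\ref{thm:sound}, any
$\eps_*(a)/N$-equilibrium decodes by~\eqref{eq:decode} to a vector
that violates at most $n/(2N)<1$ vertices. Lemma~\ref{lem:source}
turns this vector into a solution of the Pure-Circuit instance.
\end{proof}

\section{Hardness at constant accuracy}\label{sec:pcp}

By~\cite[Theorem~2.2]{pcpmarkets}, the PCP-for-PPAD conjecture is
equivalent to the following statement. For some fixed $\rho>0$, it is
PPAD-hard to satisfy all but a $\rho$ fraction of the gates of a
Pure-Circuit instance in which every node is an input of exactly one
gate. We may take $\rho$ to be rational and at most one.

\begin{proof}[Proof of Theorem~\ref{thm:pcp}]
Put $\eps_0(a)=\rho/(4B)$ and apply the same reduction to an instance
with $g$ gates. By Theorem~\ref{thm:sound}, an $\eps_0(a)$-equilibrium
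decodes to a vector that violates at most $\rho n/4\le\rho g$
vertices. Lemma~\ref{lem:source} then gives an assignment that
violates at most $\rho g$ gates.
\end{proof}

\section{Discussion}

The chain uses $k$ comparisons at ratio $a$ to produce a price ratio
of about $a^k$. Once this ratio is large, the unit-bundle constraint
acts on a wire buyer like a cap on her lower good, and no exact price
needs to be known.

\paragraph{Dependence on the middle value.}
The simplification has a cost in the constants. The chain grows longer
as $a$ approaches one, and the scale $D$ is exponential in its length,
whereas the gadget of~\cite{pstv} has five groups for every $a$. This
is immaterial for Theorems~\ref{thm:main} and~\ref{thm:pcp}, in which
$a$ is fixed. We have not tried to optimize $\eps_*(a)$ or
$\eps_0(a)$, and our proof does not address the question
of~\cite{pstv} on the best error achievable in polynomial time.

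\end{document}
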